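\documentclass[prd,aps,nofootinbib,preprint,tightenlines]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bn}{{\bf n}}
\newcommand{\qh}{\hat{\bf q}}
\newcommand{\vh}{\hat{\bf v}}
\newcommand{\nt}{\tilde{\bf n}}
\newcommand{\ql}{q_\parallel}
\newcommand{\qt}{q_\perp}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\title{Stationary Energy Loss of a Heavy Fermion in an Unstable QED Plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the collisional energy loss of a heavy fermion in an anisotropic
QED plasma at leading order, treating the unstable modes causally. We show that
for every finite anisotropy there is a velocity $v_c<1$ above which the fermion
outruns the instability that it excites, so that its energy loss tends to a
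finite limit. The limit is given by the formula of Romatschke and Strickland with
a deformed integration contour. The scale separating hard and soft collisions
cancels to all orders in the anisotropy parameter $\xi$. To leading order in
small $\xi>0$ the critical velocity is $4\xi/(\sqrt3\pi)$ along the anisotropy
axis and $8\sqrt2\,\xi/(3\pi)$ transverse to it. Below these velocities the energy
transfer grows exponentially. Well above them the unstable modes correct the
real-axis formula at order $\xi^3$, and we give this term explicitly.
\end{abstract}
\maketitle

\section{Introduction}

Heavy quarks are produced at the start of a heavy ion collision and cross the
plasma while its momentum distribution is still anisotropic. Predictions for
heavy-flavor spectra therefore depend on the energy loss in such a medium. QED
provides the simplest setting for this problem, and at leading order its soft
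sector has the same form as that of QCD.

Romatschke and Strickland \cite{RS1,RS2} extended the equilibrium calculation of
Braaten and Thoma \cite{BT} to the distributions
\beq
f({\bf p})=\sqrt{1+\xi}\;n_F\Big(\sqrt{p^2+\xi({\bf p}\cdot\bn)^2}\Big)\,,
\qquad -1<\xi<\infty\,,
\label{RSdist}
\eeq
where $\bn$ is a unit vector and $n_F$ is the Fermi-Dirac function at
temperature $T$. These plasmas are unstable \cite{Weibel,SM,RS0,ALM}. In
Ref.~\cite{RS1} the soft energy loss was written as a time-independent integral
over real frequencies and momenta, and it was argued that Landau damping shields
the singularities due to the unstable modes.

A convergent integral need not be the causal response, however. Carrington, Deja,
and Mr\'owczy\'nski \cite{CDM} pointed out that the real-axis formula omits the
growing modes. They solved the soft initial value problem numerically for a
lightlike parton in extremely prolate and oblate plasmas and found a strong
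dependence on time and on the initial fields. Hauksson, Jeon, and Gale \cite{HJG}
argued that with a causal contour the stationary setup should give an infinite
energy loss. Most recently, Cai, Guo, and Wang \cite{CGW} matched the hard and
soft parts analytically at first order in $\xi$, leaving the instabilities aside.
To our knowledge it has remained open whether a heavy fermion has a stationary
energy loss in an unstable plasma.

In this paper we show that it does, provided that it is fast enough. The fields
which the fermion excites do grow without bound, but they spread more slowly than
light and can be left behind. In the language of Briggs and Bers
\cite{Briggs,Bers}, whose method of contour deformation we use, the instability
is then convective in the frame of the fermion. We prove that this happens above
a velocity $v_c<1$ for every $\xi$ in Eq.~(\ref{RSdist}), and in fact for every
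distribution with a positive analytic angular dependence. We then give the
complete leading-order energy loss in this regime. For weak anisotropy we
determine the critical velocity and the term missed by the real-axis formula.

Section~\ref{setup} collects the properties of the propagator which we need.
In Sec.~\ref{soft} we formulate the soft energy loss as an initial value problem,
and in Sec.~\ref{shield} we prove that it has a late-time limit. The hard part
follows in Sec.~\ref{hard}. In Sec.~\ref{results} we add the two parts and work
out the small-$\xi$ limit. Limitations and the extension to QCD are discussed in
Sec.~\ref{concl}.

\section{Setup}
\label{setup}

\subsection{Self-energy}

We take massless electrons and positrons with a common distribution $f(p\bu)$,
where $\bu$ is a unit vector and the typical momentum is of order $T$. The soft
fields depend on $f$ only through the asymptotic mass $m$ and an angular density
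$\rho$, defined by
\beq
m^2\rho(\bu)=\frac{2e^2}{\pi^2}\int_0^\infty dp\,p\,f(p\bu)\,,\qquad
\langle\,\cdots\rangle=\int\frac{d\Omega_u}{4\pi}\,\rho(\bu)\,(\cdots)\,,\qquad
\langle1\rangle=1\,.
\eeq
We assume that $\rho$ is strictly positive and real analytic on the sphere. This
includes Eq.~(\ref{RSdist}), for which
\beq
\rho\propto\frac1{1+\xi(\bu\cdot\bn)^2}\,,\qquad
m^2=\frac{m_D^2}{2}\sqrt{1+\xi}\;\frac{\arctan\sqrt\xi}{\sqrt\xi}\,,\qquad
m_D^2=\frac{e^2T^2}{3}\,.
\eeq

Let $z=\omega/q$ and $x=\qh\cdot\bu$. The hard-loop self-energy \cite{MT,RS0,CDM}
has two forms, related by an integration by parts:
\begin{align}
\Pi^{ij}&=m^2\Big\langle\delta^{ij}+\frac{\hat q^iu^j+u^i\hat q^j}{z-x}
+\frac{(1-z^2)\,u^iu^j}{(z-x)^2}\Big\rangle \label{Pi1}\\
&=m^2\langle\delta^{ij}-u^iu^j\rangle
+m^2\int\frac{d\Omega_u}{4\pi}\,\frac{u^iu^j\,h}{z-x}\,,\qquad
h=2x\rho-\qh\cdot\nabla_u\rho\,. \label{Pi2}
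\end{align}
Here $\nabla_u$ is the gradient on the sphere. The temporal-gauge propagator is
\beq
\Delta=M^{-1}\,,\qquad M=q^2A-\omega^2+\Pi\,,\qquad
A^{ij}=\delta^{ij}-\hat q^i\hat q^j\,.
\eeq
The subscripts $T$ and $L$ will denote components transverse and parallel to
$\bq$, and $c$ and $C$ will denote positive constants which may change from line
to line. The matrix $M$ is symmetric, so it is invertible whenever $\im M$ is
definite.

\subsection{Analytic properties of the propagator}

{\it (I) Continuation and the light cone.}
After the azimuthal integration about $\qh$, the last term of Eq.~(\ref{Pi2})
becomes $\int_{-1}^1dx\,\sigma(x)/(z-x)$, with a matrix $\sigma$ analytic near
$[-1,1]$. Near this segment $\Pi$ therefore equals
$\sigma(z)\ln[(z+1)/(z-1)]$ plus an analytic function. In particular, it can be
continued through the Landau cut. The only nonzero component of $\sigma(1)$ is
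$\sigma_{LL}=m^2\rho(\qh)$. Also, Eq.~(\ref{Pi1}) gives $\Pi_{TT}\to m^2$ as
$z\to1$, because $u_T^2=1-x^2$. With $\epsilon=z-1$ we obtain
\beq
\Pi_{TT}=m^2\,[1+{\cal O}(\epsilon\ln\epsilon)]\,,\quad
\Pi_{TL}={\cal O}(m^2)\,,\quad
\Pi_{LL}=-m^2\rho(\qh)\ln\epsilon+{\cal O}(m^2)\,.
\label{LC}
\eeq
This holds uniformly on any fixed number of sheets of the logarithm.

The same statements hold for $\qh$ in a complex neighborhood of the real sphere.
Indeed, a rotation of $\qh$ is equivalent to the inverse rotation of $\rho$, and
by analyticity this remains true for small complex rotations. The point $z=-1$ is
obtained by reversing the signs of $z$ and $\qh$.

{\it (II) Absence of growing modes near the light cone.}
For real $\qh$, Eq.~(\ref{Pi2}) gives
\beq
-\im\Pi^{ij}=m^2\,\im z\int\frac{d\Omega_u}{4\pi}\,\frac{u^iu^j\,h}{|z-x|^2}\,.
\label{ImPi}
\eeq
Since $h=2\rho>0$ at $x=1$, we have $h\ge c$ on a cap $x>x_0>1/\sqrt3$. The cap
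contributes to the integral at least $c\int_{x_0}^1dx\,(1-x^2)/|z-x|^2$ times the
unit matrix. This diverges as $z\to1$, while the contribution from the rest of the
sphere stays bounded. Hence the integral is positive definite for
$|z-1|\le\epsilon_0$, with some small $\epsilon_0$. In the same way it is negative
definite for $|z+1|\le\epsilon_0$.

For real $\bq$ the term $-\omega^2$ adds an imaginary part of the same sign. In
these two zones $M$ is therefore invertible for $\im z>0$. It is also invertible on
the cut, where $-\im\Pi=\pi\sigma(z)$ is definite. For real timelike $z$ in the
zones, $M$ is real and $-\partial M/\partial\omega^2\ge1$.

{\it (III) Absence of growing modes at large momentum.}
Equation~(\ref{Pi1}) gives
\beq
\Pi_{TL}=m^2z\Big\langle\frac{\bu_T\,(1-xz)}{(z-x)^2}\Big\rangle\,,\qquad
\Pi_{LL}=m^2z^2\Big\langle\frac{1-x^2}{(z-x)^2}\Big\rangle\,.
\eeq
Let $\hat M$ be obtained from $M$ by dividing its longitudinal row and column by
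$z$. It is regular at $z=0$. Take real $\bq$ and $\im z\ge0$, outside the zones of
(II). For $|z|\le2$ we have
$\hat M=q^2\,{\rm diag}(1-z^2,1-z^2,-1)+{\cal O}(m^2)$. For $|z|\ge2$ we have
$M=-\omega^2(1-A/z^2)+{\cal O}(m^2)$. Hence there is a constant $L$ such that
$\hat M$ is invertible outside the zones whenever $\max(q,|\omega|)\ge Lm$.

\section{Energy loss calculation}

We consider an infinitely heavy fermion with velocity $\bv$ and Lorentz factor
$\gamma$. Following Ref.~\cite{BT} we separate soft and hard collisions at a scale
$m\ll q^*\ll T$. As in Ref.~\cite{PP}, we place the cut on the invariant momentum
transfer. With $\ql$ and $\bq_\perp$ defined relative to $\bv$, the soft region is
$\qt^2+\ql^2/\gamma^2<q^{*2}$.

\subsection{Soft Part}
\label{soft}

We use the current ${\bf J}=e\bv\,\Theta(t)\,\delta^{(3)}({\bf x}-\bv t)$, with no
mean field for $t<0$. It describes a fermion produced at $t=0$ together with an
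opposite charge which stays at rest. This is the setup of Ref.~\cite{PGG} and the
``uncorrelated'' initial condition of Ref.~\cite{CDM}.

In Fourier space ${\bf J}=ie\bv/\nu$, where $\nu=\omega-\bv\cdot\bq$, and
${\bf E}=i\omega\Delta\,{\bf J}$. Evaluating $e\bv\cdot{\bf E}$ at ${\bf x}=\bv t$
gives
\beq
-\left(\frac{dW}{dt}\right)_{\rm soft}
=\int_{\im\nu=\eta}\frac{d\nu}{2\pi}\,e^{-i\nu t}\,\frac{i}{\nu}\,S(\nu)\,,\qquad
S(\nu)=-ie^2\int\frac{d^2\bq_\perp}{(2\pi)^3}\int d\ql\;g\,,
\label{Sdef}
\eeq
where $\eta$ exceeds all growth rates, $\omega=\nu+v\ql$, and
\beq
g=\omega\,\bv\cdot\Delta\cdot\bv
=\omega\,\tilde\bv\cdot\hat M^{-1}\cdot\tilde\bv\,,\qquad
\tilde\bv=A\bv+\frac{\bv\cdot\bq}{\omega}\,\qh\,.
\label{gdef}
\eeq
We have omitted the subtraction of the free propagator $\Delta_0$, which does not
affect the late-time limit. Its residue at $\nu=0$ is odd in $\bq$, and its
residues at $\omega=0,\pm q$ give oscillatory integrals which vanish as
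$t\to\infty$.

The formula of Ref.~\cite{RS1} results from setting $\nu=0$ in the integrand of
$S$ while keeping $\ql$ real. Causality requires instead that $S(\nu)$ be continued
down from large $\eta$. During this continuation the unstable modes cross the real
$\ql$ axis from below, and the contour must be moved ahead of them. The question
is whether this can be done all the way to $\eta=0$.

\subsection{Convective Shielding of Plasma Instabilities}
\label{shield}

Our main statement is the following.

\medskip\noindent
{\it For every positive analytic $\rho$ there is a $v_c<1$ such that, for
$v_c<v<1$, any direction $\vh$, and sufficiently large $q^*/m$,}
\beq
\lim_{t\to\infty}\left(-\frac{dW}{dx}\right)_{\rm soft}=\frac{S(0)}{v}
=\frac{e^2}{iv}\int\frac{d^2\bq_\perp}{(2\pi)^3}\int_{\cal C}d\ql\;
\omega\,\bv\cdot\Delta(\omega,\bq)\cdot\bv\,\Big|_{\omega=v\ql}\,.
\label{main}
\eeq
{\it The integral is finite. The contour ${\cal C}$ is the real axis with one
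segment replaced by an upper semicircle, specified below. For the
distributions~(\ref{RSdist}) with small $|\xi|$ one can take $v_c\le C|\xi|$.}
\medskip

We first continue $S$ to the upper half plane, for general $\rho$ and then for
small $\xi$. After that we take the limit $t\to\infty$. We write
$\nu=\nu_r+i\eta$ and $Q^2=\omega^2-q^2$.

\subsubsection{General Anisotropy}
\label{general}

By (II) and (III), the real contour meets no singularity at $\eta>0$ if
$\qt\ge Lm$, if $|\nu_r|\ge2Lm$, or if $\eta\ge Lm$. Its parts with $|\ql|\ge Lm$
never meet one. We may therefore restrict $(\nu_r,\bq_\perp,\vh)$ to the compact
set ${\cal P}$ defined by $|\nu_r|\le2Lm$ and $\qt\le Lm$.

Let ${\cal C}_R$ be the real axis with $[-R,R]$ replaced by the upper semicircle.
On the arc we choose the root $q\approx\ql$, so that $\qh\approx\vh$. The use of
large arcs, on which only the asymptotic mass survives, is borrowed from the
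light-cone sum rules for equilibrium plasmas \cite{CH,GMT}. In the first three
steps we fix a point of ${\cal P}$ and set $v=1$, so that
\beq
Q^2=\nu\,(\nu+2\ql)-\qt^2\,.
\eeq

{\it Step 1: leaving the real axis.}
Take $\eta=\eta_1\gg Lm$. For $\im\ql\ge0$ we have
\beq
|\omega-\bq\cdot\bu|\ge c\,[\eta_1+|\ql|(1-\vh\cdot\bu)]\,,\quad
|\omega|\ge c\,(\eta_1+|\ql|)\,,\quad
|Q^2|\ge c\,\eta_1(\eta_1+|\ql|)\,.
\eeq
The first inequality and Eq.~(\ref{Pi2}) give
$\|\Pi\|\le Cm^2[1+\ln(1+|\ql|/\eta_1)]$. The free propagator is
$\Delta_0=-(1-\bq\bq/\omega^2)/Q^2$, so the other two give
$\|\Delta_0\Pi\|\le Cm^2/\eta_1^2<1$. Thus $M$ is invertible in the entire upper
half $\ql$ plane, and at $\eta=\eta_1$ the real axis can be replaced by any
${\cal C}_R$.

{\it Step 2: lowering $\eta$ on a large arc.}
Suppose that $\nu_r$ and $\qt$ do not both vanish, and let $0\le\eta\le\eta_1$. If
$\nu_r\ne0$, then $|Q^2|\ge2|\nu_r|R-C$ on the arc. If $\nu_r=0$, then
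\beq
\re Q^2=-2\eta\,\im\ql-\eta^2-\qt^2\le-\eta^2-\qt^2\,.
\label{ReQ}
\eeq
In both cases $|Q^2|$ and $|Q^2-m^2|$ stay away from zero as $R\to\infty$, while
$|Q^2|\le CR$. It follows that $c/R^2\le|z-1|\le C/R$. The arc thus avoids the
branch point, and Eq.~(\ref{LC}) gives
\beq
M_{TT}=m^2-Q^2+o(1)\,,\qquad M_{TL}={\cal O}(m^2)\,,\qquad
M_{LL}=-\ql^2\,[1+o(1)]\,.
\eeq
For a large enough $R>Lm$, $M$ is therefore invertible on the arc for all
$0\le\eta\le\eta_1$.

{\it Step 3: the point $\nu_r=\qt=0$.}
Fix a large number $\ell$ and put $\eta_0=m/\ell$. By Eq.~(\ref{ReQ}), Step 2 still
works for $\eta_0\le\eta\le\eta_1$. At $\eta=\eta_0$ we show that the arc can be
shrunk through the half annulus $m/2\le|\ql|\le R$.

In this region $\qh=\vh$ is real, and $z=1+i\eta_0/\ql$ is close to $1$. If
$\re\ql>0$, then $\im z>0$, and $\im\Pi$ is negative definite by (II). The
eigenvalues of $M-\Pi$ are
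\beq
\eta_0^2-2i\eta_0\ql\qquad{\rm and}\qquad-(\ql+i\eta_0)^2\,,
\eeq
and both have negative imaginary part. Hence $M$ is invertible. The case
$\re\ql<0$ follows by complex conjugation. If $\re\ql=0$, both eigenvalues are
positive, $z>1$ is real, and $\Pi$ is positive definite by Eq.~(\ref{LC}). So $M$
is invertible in the whole half annulus.

{\it Step 4: velocities below that of light.}
For each point of ${\cal P}$, Steps 1--3 use only that $M$ is analytic and
invertible on certain compact sets. This remains true for nearby points and for $v$
close to $1$. Finitely many such neighborhoods cover ${\cal P}$, so a single lower
bound on $v$ suffices.

It remains to treat $\eta<\eta_0$ near $\nu_r=\qt=0$. There we may assume
$N\equiv\max(\qt,|\nu|)\le2\eta_0$, and we use the contour ${\cal C}_{\ell N}$. By
Step 3 this agrees with the previous choice at $\eta=\eta_0$. Everywhere on this
contour $z$ lies within $1-v+C/\ell$ of $\pm1$, so its real parts are covered by
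(II). On and near the arc we have $|q|\le Cm$, and Eq.~(\ref{LC}) gives
$M_{TT}\approx m^2$, $M_{TL}={\cal O}(m^2)$, and $|M_{LL}|\gg m^2$. Hence
$\|\Delta\|\le C/m^2$ there, if $\ell$ is large and $v$ is close to $1$.

We must also check that the arc avoids the branch points $Q^2=0$. These lie at
\beq
\ql=b_\pm=\gamma^2(v\nu\pm\tilde\nu)\,,\qquad
\tilde\nu=\sqrt{\nu^2-\qt^2/\gamma^2}\,,
\eeq
where $\tilde\nu$ is in the same quadrant as $\nu$. For $\eta>0$ neither root can
be real, so $b_-$ stays in the lower half plane, where it lies for large $\eta$.
The other root satisfies
\beq
|b_+|\ge\gamma^2v\,\max(|\nu|,|\tilde\nu|)\ge\tfrac12\gamma vN\,.
\eeq
It is well outside the arc once $\gamma v>4\ell$. The radius can therefore follow
$\ell N$ without changing the integral. Since $Q^2$ is quadratic in $\ql$, its
phase varies by a bounded amount along any of our arcs, as required for
Eq.~(\ref{LC}).

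This continues $S(\nu)$ to all $\eta>0$, for $v$ above some $v_c<1$. All radii are
bounded, so the arcs fit inside the soft region when $q^*/m$ is large.

\subsubsection{Small-$\xi$ Limit}
\label{weak}

For weak anisotropy a much smaller velocity suffices. Let $\cos\theta=\qh\cdot\bn$
and $\nt=A\bn$. The ${\cal O}(\xi)$ structure functions of Ref.~\cite{RS0},
expanded at small $z$, give
\begin{align}
\hat M_{TT}&=q^2(1-z^2)-\frac{i\pi}{4}m_D^2z
-\frac{\xi m_D^2}{3}\,(\cos^2\theta-\nt\nt)+m_D^2\,{\cal O}(z^2,\xi z,\xi^2)\,,
\nonumber\\
\hat M_{TL}&=-\frac{i\pi}{4}\,\xi m_D^2\cos\theta\;\nt+m_D^2\,{\cal O}(\xi z,\xi^2)\,,
\qquad
\hat M_{LL}=-q^2-m_D^2\,[1+{\cal O}(z,\xi)]\,.
\label{smallz}
\end{align}
Suppose that $\bq$ is nearly real and that $\arg z$ lies in or near $[0,\pi]$. The
first two terms of $\hat M_{TT}$ then cannot cancel, and their sum has modulus at
least $c(|q|^2+m_D^2|z|)$. Hence $\hat M$ is invertible for
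$C|\xi|\le|z|\le z_1$, where $z_1$ is a small constant.

For real $\bq$ there are no growing modes with $|z|\ge z_1$ either. Here $h$ is a
positive multiple of $x+\xi(\bu\cdot\bn)\cos\theta$ and is odd in $\bu$.
Combining $\bu$ with $-\bu$ in Eq.~(\ref{Pi2}) gives
\beq
-\im M^{ij}=\im(z^2)\left[q^2\delta^{ij}
+m^2\int\frac{d\Omega_u}{4\pi}\,\frac{u^iu^j\,xh}{|z^2-x^2|^2}\right].
\label{parity}
\eeq
The weight $xh$ can be negative only for $|x|<|\xi|$, a region which contributes
${\cal O}(|\xi|^3/|z|^4)$ to the integral. The rest is at least $c/(1+|z|^2)^2$
times the unit matrix. The integral is thus positive definite for small $\xi$. For
imaginary $z$, where $\im(z^2)=0$, $M$ is itself positive definite, since the
isotropic $\Pi$ exceeds $cm^2$ there. The conclusions of (II) therefore hold for
all $|z|\ge z_1$.

We now only need a contour on which $|z|>C|\xi|$. Put $q_c=-\nu_r/v$ and
$q_r=(\qt^2+q_c^2)^{1/2}$, so that $\omega=i\eta+v(\ql-q_c)$. For real $\ql$,
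\beq
|z|\ge\frac{\eta+v|\ql-q_c|}{\sqrt2\,(q_r+|\ql-q_c|)}\,.
\eeq
If $v\gg|\xi|$, the real contour can thus be used down to $\eta=z_1q_r/2$. At that
point we replace the segment $|\ql-q_c|\le rq_r$ by its upper semicircle, with a
fixed $r\ll z_1$. The half disk which is crossed has $q=q_r[1+{\cal O}(r)]$ and
$z_1/4\le|z|\le z_1$, so it contains no pole.

For all smaller $\eta$ the new contour has $|z|\ge rv/2$, and its arc stays in the
range covered by Eq.~(\ref{smallz}). By (III) no deformation is needed for
$q_r>2Lm$. Thus $S(\nu)$ is analytic for $\eta>0$ whenever $v>C|\xi|$.

\subsubsection{Late-Time Limit}

In both constructions $g$ is bounded on the arcs, uniformly down to $\eta=0$. On
the real parts of the contours it is bounded except for two kinds of real poles.

The first is the pole at $\omega=0$ in Eq.~(\ref{gdef}). Its residue is analytic
and proportional to $(\bv\cdot\bq)^2=\nu^2$. Its integral over $\ql$ is bounded,
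apart from a logarithm when the pole meets the cutoff. This logarithm is integrable
in $\bq_\perp$, so the contribution to $S$ is bounded.

The second kind are the stable timelike modes $\omega_j(\bq)$. Because
$-\partial M/\partial\omega^2\ge1$, these poles are simple and their residues $r_j$
are bounded. On any sufficiently short interval of real $\nu$, the boundary value
of $S$ is therefore a bounded function plus finitely many terms
\beq
\int_Dd^3\bq\;\frac{r_j(\bq)}{\nu+\bv\cdot\bq-\omega_j(\bq)+i0}\,,
\label{plasmon}
\eeq
with fixed bounded sets $D$. For $t>0$ the Fourier transform of such a term is
proportional to $\int_Dd^3\bq\;r_j\,e^{-i(\omega_j-\bv\cdot\bq)t}$.

The phase in this integral is not constant on any open set. To see this, fix
$\nu$. The timelike values of $\bq$ then fill the interior of an ellipsoid. There
$\det M$ is analytic, and by Eq.~(\ref{LC}) it is nonzero near the boundary, so it
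cannot vanish on an open set. The branches $\omega_j$ are analytic outside a closed
set of measure zero, so the phase has nonzero gradient almost everywhere. By the
Riemann-Lebesgue lemma the transform of Eq.~(\ref{plasmon}) tends to zero.

Next consider small $\nu$. The timelike modes just discussed have $|\omega|\ge cm$,
since $\Pi$ is positive definite where they occur. They therefore have
$|\nu|\ge(1-v)cm$ and are absent. For $|\nu|<c\qt$ we may keep the contour which is
used at $\nu=0$. Apart from the ${\cal O}(\nu^2)$ term due to the pole at
$\omega=0$, the $\ql$ integral is analytic and bounded in this disk. By Cauchy's
estimate it differs from its value at $\nu=0$ by at most $C|\nu|/\qt$. The
remaining values of $\bq_\perp$ occupy an area ${\cal O}(\nu^2)$. Hence
\beq
S(\nu)-S(0)={\cal O}(\nu)\,.
\eeq

For $t>0$, the difference between the energy loss rate (\ref{Sdef}) and $S(0)$ is
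the Fourier transform of $i[S(\nu)-S(0)]/\nu$. We split this function with a smooth
partition of unity. The piece at large $|\nu|$ is smooth and has an integrable
derivative. Every other piece is either a bounded function of compact support or a
smooth, compactly supported multiple of Eq.~(\ref{plasmon}). All their transforms
vanish as $t\to\infty$. This proves Eq.~(\ref{main}), with ${\cal C}$ the contour
constructed above at $\nu=0$.

\subsection{Hard Part}
\label{hard}

The hard part is simplest in the rest frame of the fermion. There a plasma particle
has momentum $p'=\gamma p(1-\bv\cdot\bu)$ and a direction $\bu'$ with
\beq
-\vh\cdot\bu'=\chi(\bu)\equiv\frac{v-\vh\cdot\bu}{1-\bv\cdot\bu}\,.
\eeq
It scatters through an angle $\vartheta$ with the Mott cross section
\beq
d\sigma=\frac{e^4}{16\pi p'^2}\,\frac{1-y}{y^2}\,dy\,,\qquad
y=\sin^2\frac\vartheta2\,.
\eeq
The Pauli blocking term cancels, because the momentum transfer is odd under
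exchange of the initial and final states \cite{BT,RS1}. The mean momentum given to
the fermion is $2p'y\,\bu'$, and the hard region is $y>q^{*2}/4p'^2$. For
$q^*\ll p'$,
\beq
\int d\sigma\;2p'y=\frac{e^4}{4\pi p'}\left[\ln\frac{2p'}{q^*}-\frac12\right].
\eeq

We multiply by $4f\,d^3{\bf p}'/(2\pi)^3$ and integrate. The quantities $f$ and
$d^3{\bf p}/p$ are boost invariant, and so is the force along $\bv$, which equals
$dW/dx$. Up to terms which vanish as $q^*/T\to0$,
\beq
-\left(\frac{dW}{dx}\right)_{\rm hard}=\frac{e^2m^2}{4\pi}
\left\langle\chi\left[\ln\frac{2\gamma(1-\bv\cdot\bu)\,\bar p(\bu)}{q^*}
-\frac12\right]\right\rangle,
\label{hardres}
\eeq
where $\ln\bar p=\int dp\,pf\ln p\,/\!\int dp\,pf$. For the
distributions~(\ref{RSdist}),
\beq
\bar p(\bu)=\frac{2T\,\exp[1-\gamma_E+\zeta'(2)/\zeta(2)]}
{\sqrt{1+\xi(\bu\cdot\bn)^2}}\,.
\eeq

\section{Results}
\label{results}

\subsection{Total Energy Loss}

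At $\nu=0$ and large momentum the contour in Eq.~(\ref{main}) is real, and we can
expand in $\Pi$. The zeroth-order term is odd in $\bq$. Using
$\Delta_0\bv=-(\bv-\bq/\omega)/Q^2$ and Eq.~(\ref{Pi1}), the first-order term is
\beq
g^{(1)}=\frac{m^2\omega}{Q^2}
\left\langle\frac{(1-\bv\cdot\bu)^2}{(\omega-\bq\cdot\bu+i0)^2}\right\rangle
+\frac{m^2\omega}{\gamma^2Q^4}\,.
\eeq
Its real part is odd in $\bq$ as well. In terms of $\bq'=(\bq_\perp,\ql/\gamma)$
we have $Q^2=-q'^2$ and
$\omega-\bq\cdot\bu=-\gamma(1-\bv\cdot\bu)\,\bq'\cdot\bu'$. A shell in $q'$
therefore adds to the energy loss
\beq
\pi e^2m^2\int\frac{d^3\bq'}{(2\pi)^3}\,\frac{q'_\parallel}{q'^2}\,
\big\langle\delta'(\bq'\cdot\bu')\big\rangle
=\frac{e^2m^2}{4\pi}\,\langle\chi\rangle\int\frac{dq'}{q'}\,.
\eeq
Higher orders are suppressed by $m^2/q'^2$. Hence the limit
\beq
K(\bv)=\lim_{q^*/m\to\infty}\left[\frac{4\pi S(0)}{e^2m^2v}
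-\langle\chi\rangle\ln\frac{q^*}{m}\right]
\eeq
exists. It depends only on $\bv$ and $\rho$. On adding Eq.~(\ref{hardres}) the scale
$q^*$ cancels, and for $v>v_c$ the late-time energy loss at leading order is
\beq
-\frac{dW}{dx}=\frac{e^2m^2}{4\pi}\left\{
\left\langle\chi\left[\ln\frac{2\gamma(1-\bv\cdot\bu)\,\bar p(\bu)}{m}
-\frac12\right]\right\rangle+K(\bv)\right\}.
\label{total}
\eeq

The coefficient of the logarithm provides a check. We have
\begin{align}
\int\frac{d\Omega_u}{4\pi}\,\chi&=\frac1v-\frac{1-v^2}{2v^2}\ln\frac{1+v}{1-v}\,,
\nonumber\\
\int\frac{d\Omega_u}{4\pi}\,\chi\,P_2(\vh\cdot\bu)
&=\frac{1-v^2}{2v^2}\left[\frac3v-\frac{3-v^2}{2v^2}\ln\frac{1+v}{1-v}\right].
\end{align}
The first line is the isotropic coefficient of Ref.~\cite{BT}. The second is the
function ${\cal J}_1$ which controls the directional dependence at ${\cal O}(\xi)$
in Ref.~\cite{CGW}.

\subsection{Correction to the Real-Axis Formula}

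Let $|\xi|\ll v$. At $\nu=0$ the contour of Sec.~\ref{weak} differs from the real
axis by a semicircle of radius $r\qt$. The enclosed poles have $|z|\le C|\xi|$, and
thus $|\ql|\ll\qt$. To leading order we can set $q=\qt$ and $z=v\ql/\qt$ near them.

The transverse matrix $\cos^2\theta-\nt\nt$ in Eq.~(\ref{smallz}) has eigenvalues
\beq
a_1=\cos2\theta\,,\qquad a_2=\cos^2\theta\,,
\eeq
with unit eigenvectors ${\bf e}_1\parallel\nt$ and ${\bf e}_2\perp\nt$. With
$\mu_j^2=\xi a_jm_D^2/3$ and $b=\pi m_D^2/4$, the singular part of the integrand is
\beq
g\simeq\sum_{j=1,2}\frac{\qt z\,(\bv\cdot{\bf e}_j)^2}{\qt^2-\mu_j^2-ibz}\,.
\eeq
The pole $z=i(\mu_j^2-\qt^2)/b$ is enclosed if $\qt^2<\mu_j^2$. Its residue in $\ql$
is $-\qt^2(\mu_j^2-\qt^2)(\bv\cdot{\bf e}_j)^2/(b^2v)$, and passing above it adds
$-2\pi i$ times this residue. Using
$\int_0^{\mu}d\qt\,\qt^3(\mu^2-\qt^2)=\mu^6/12$, we find that Eq.~(\ref{main})
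exceeds the real-axis formula of Ref.~\cite{RS1} by
\beq
\delta\!\left(-\frac{dW}{dx}\right)=\frac{2e^2m_D^2}{81\pi^3}
\int_0^{2\pi}\frac{d\phi}{2\pi}\sum_{j=1,2}(\vh\cdot{\bf e}_j)^2\,
\big[\max(\xi a_j,0)\big]^3\,.
\label{corr}
\eeq
Here $\cos\theta=\sin\theta_n\cos\phi$, where $\theta_n$ is the angle between $\bv$
and $\bn$, and
$(\vh\cdot{\bf e}_1)^2=1-(\vh\cdot{\bf e}_2)^2=\cos^2\theta_n/\sin^2\theta$.

At this order the correction is nonnegative and independent of the speed. For
$\xi>0$ it vanishes along $\bn$ and equals $5e^2m_D^2\xi^3/(648\pi^3)$ transverse
to $\bn$. The real-axis formula is therefore not the causal result. At fixed $v$ it
is, however, correct through ${\cal O}(\xi^2)$. This justifies the neglect of
instabilities in the small-$\xi$ expansions of Refs.~\cite{RS1,CGW}.

\subsection{Critical Velocity}

Finally we take $\xi\to0^+$ with $v/\xi$ fixed. The growth rate along the
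trajectory then follows from the saddle point method used for fronts spreading into
unstable states \cite{Bers,vS}. We define
\beq
v_0=\frac{4\xi}{3\pi}\,,\quad q_0=\sqrt{\frac\xi3}\,m_D\,,\qquad
v=v_0w\,,\quad q=q_0\kappa\,,\quad\nu=iv_0q_0s\,,\quad\tau=v_0q_0t\,,
\eeq
so that $e^{-i\nu t}=e^{s\tau}$, and we put $X=\qh\cdot\vh$. After the longitudinal
component is eliminated from Eq.~(\ref{gdef}), the part of $g$ which contains the
unstable modes is $\omega\,{\bf j}\cdot\hat M_{TT}^{-1}\cdot{\bf j}$, with
\beq
{\bf j}=A\bv-i\lambda v_0\,\frac{\bv\cdot\bq}{\omega}\cos\theta\;\nt\,,\qquad
\lambda=\frac{3\pi^2}{16}\,.
\eeq
The integrand of Eq.~(\ref{Sdef}) is now rational in $s$, with poles at $s=0$ and
at
\beq
s_0=iwX\kappa\,,\qquad s_j=H_j\kappa-\kappa^3\,,\qquad H_j=a_j+iwX\quad(j=1,2)\,.
\eeq
The sum of the residues is entire in $\kappa$ and $\qh$, so the contours for these
variables can be deformed freely.

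{\it Motion along $\bn$.}
Here $X=\cos\theta$ and ${\bf j}\parallel\nt$, so only the mode with
$H_1=2X^2-1+iwX$ is excited. Negative $X$ gives the complex conjugate of positive
$X$, so we take $0\le X\le1$. If $w\ge\sqrt3$, then $\pi/3\le\arg H_1\le\pi$ for all
such $X$. On the ray $\arg\kappa=\pi/6$ we then have $\re s_1\le0$ and
$\re s_0\le0$, and there is no exponential growth.

If $w<\sqrt3$, then $\arg H_1<\pi/3$ near $X=1$. In that range the $\kappa$
integral is dominated by the saddle $\kappa^2=H_1/3$, at which
$s_1=2(H_1/3)^{3/2}$. The derivative of $\re H_1^{3/2}$ with respect to $X$ is
$\frac32\re[H_1^{1/2}(4X+iw)]$. It is positive, since the phases of the two factors
are below $\pi/6$ and $\pi/3$. The endpoint $X=1$ therefore dominates. Near it,
${\bf j}\simeq v\nt\,[1-3\lambda/(2-iw)]$. The bracket does not vanish, and the
factor $\tilde n^2=1-X^2$ costs only a power of $\tau$.

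{\it Motion transverse to $\bn$.}
Here $\cos^2\theta=(1-X^2)\cos^2\phi$. We keep $\kappa$ and $\phi$ real and take
$X$ along the polygon with vertices $-1$, $-1+iw/4$, $1+iw/4$, and $1$. Then
$\re s_0\le0$ everywhere, and $\re H_j\le0$ on the vertical sides. On the
horizontal side,
\beq
\re H_1\le1-\frac{w^2}{8}\,,\qquad\re H_2\le1-\frac{3w^2}{16}\,.
\eeq
For $w\ge2\sqrt2$ there is thus no exponential growth.

For $w<2\sqrt2$ the largest exponent on the contour occurs only at $X=iw/4$,
$\cos^2\phi=1$, and $3\kappa^2=1-w^2/8$. These are two nondegenerate saddles, and
they contribute equally. At them
\beq
({\bf j}\cdot{\bf e}_1)^2=v^2\cos^2\theta
\left[1-\frac{3\lambda}{8}\,\frac{w^2}{4+w^2}\right]^2,
\eeq
which is nonzero because $3\lambda/8<1$.

In the limit considered, the critical velocities are therefore
\beq
v_c^\parallel=\frac{4\,\xi}{\sqrt3\,\pi}\simeq0.74\,\xi\,,\qquad
v_c^\perp=\frac{8\sqrt2\,\xi}{3\pi}\simeq1.20\,\xi\,.
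\label{vc}
\eeq
For nonzero velocities below them the amplitude of the energy transfer grows as
$e^{\Gamma t}$, up to powers of $t$, with
\beq
\Gamma_\parallel=\Gamma_0\,\re(1+iw)^{3/2}\,,\qquad
\Gamma_\perp=\Gamma_0\Big(1-\frac{w^2}{8}\Big)^{3/2}\,,\qquad
\Gamma_0=\frac{8\,\xi^{3/2}m_D}{27\pi}\,.
\eeq
As $w\to0$ both rates approach $\Gamma_0$, the largest growth rate of the plasma
itself. Reference~\cite{RS2} found a stationary energy gain as $v\to0$. At least
for weak anisotropy, that limit lies in the range where no stationary state is
reached.

\section{Conclusions}
\label{concl}

We have shown that a sufficiently fast heavy fermion has a finite, causal, and
stationary collisional energy loss in an unstable plasma. The result,
Eq.~(\ref{total}), holds for any positive analytic angular distribution and does not
depend on the separation scale. What protects it from the growing modes is the
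motion of the fermion, and for weak anisotropy we have seen explicitly that this
protection fails at low velocity.

The existence of the limit was established within hard-loop linear response with no
further approximation. The argument does not give a numerical value of $v_c$ for
$\xi\gtrsim1$. It is not uniform as $\xi\to-1$ or $\xi\to\infty$, and so it does not
cover the singular distributions studied in Ref.~\cite{CDM}. Equations~(\ref{corr})
and (\ref{vc}) are leading terms for small $\xi$, and we have not calculated their
corrections.

The fermion outruns only the fields which it has excited itself. Unstable modes
seeded by fluctuations grow everywhere. They have zero mean and exert no average
force on an infinitely heavy particle, but they alter the background after a time of
order $\ln(1/e)$ divided by their growth rate. The late-time limit must therefore be
understood as taken after the weak-coupling limit. We have also assumed that there
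is no initial field correlated with the fermion.

The extension to QCD at this order is direct. The soft part is unchanged, with the
squared charge of the fermion replaced by $C_Fg^2$ and with $m^2\rho$ summed over
quarks and gluons. In the hard part the gluon cross section contains $1-2y+2y^2$ in
place of $1-y$ \cite{RS2}. Both factors give the constant $-1/2$, so
Eq.~(\ref{total}) keeps its form, with $\ln\bar p$ averaged over both species.

\end{document}
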